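\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Mpar}{M_{\mathrm{par}}}
\newcommand{\Hpar}{H^*_{\mathrm{par}}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[An elementary proof of the planar Pierce--Yung bound]{An elementary proof of the\\ planar Pierce--Yung bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Beltran, Guo and Hickman that
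\begin{equation*}
 \cC f(x,y) := \sup_{v\in\R}\Big|\mathrm{p.v.}\int_\R f(x-t,y-t^2)e^{ivt^3}\frac{\ud t}{t}\Big|
\end{equation*}
satisfies $L^p(\R^2)$ estimates in the full range $1<p<\infty$. The key decay estimate is obtained from a change of variables, the Cauchy--Schwarz inequality and van der Corput's lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main theorem}
Pierce and Yung \cite{PY} proved $L^p$ bounds for a class of maximally modulated singular integrals along the paraboloid in $\R^d$, $d\ge 3$, and raised the corresponding question in the plane. For cubic modulations, Beltran, Guo and Hickman answered it as follows.

\begin{theorem}[\cite{BGH}]\label{thm:main}
For $f\in\cS(\R^2)$, let
\begin{equation*}
 \cC f(x,y) := \sup_{v\in\R}\Big|\mathrm{p.v.}\int_\R f(x-t,y-t^2)e^{ivt^3}\frac{\ud t}{t}\Big|.
\end{equation*}
Then $\|\cC f\|_{L^p(\R^2)}\lesssim_p\|f\|_{L^p(\R^2)}$ whenever $1<p<\infty$.
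\end{theorem}

The purpose of this note is to give an elementary proof. Beyond textbook material, we use only the classical bounds for the unmodulated operators along the parabola, stated in Theorem~\ref{thm:classical}.

\subsection{Earlier proofs}
The difficulty in Theorem~\ref{thm:main} is to show that the operator
\begin{equation}\label{eq:T}
 Tf(\bz) := \int_1^2 f(\bz-\gamma(t))e^{iv(\bz)t^3}\frac{\ud t}{t}, \qquad \gamma(t):=(t,t^2),
\end{equation}
has small norm when the measurable function $v\colon\R^2\to\R$ is large. Linearising functions $v$ depending on only one coordinate were studied by Guo, Pierce, Roos and Yung \cite{GPRY}. For general $v$, we know of two earlier arguments.

The original proof \cite{BGH} uses stationary phase to pass to a variable coefficient Schr\"odinger propagator. This is estimated by the local smoothing theorem of \cite{CGGHIW}, which rests on polynomial partitioning, and by decoupling in a region where that theorem does not apply. The second proof, due to Hsu and Lie \cite{HL}, works in $L^2$ and covers all non-resonant monomial curves and phases. It combines a Gabor decomposition, a sparse--uniform dichotomy for the Gabor coefficients and a level set estimate for a time-frequency correlation set.

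The argument below needs none of these tools. In particular, the estimate for \eqref{eq:T} is proved without the Fourier transform and without decomposing $f$.

\subsection{Why $TT^*$ suffices in the plane}
In dimensions $d\ge3$, the kernel of the analogue of $TT^*$ is an oscillatory integral in $d-2$ variables, and so it is small at most points. As explained in \cite{BGH, HL}, this mechanism is absent for $d=2$: the size of the kernel does not depend on $v$ at all. We therefore look for cancellation between different values of the kernel. There are two steps.

The first is to slice. If $h=s-t$ and $u=sh$, then
\begin{equation}\label{eq:slice}
 \gamma(s)-\gamma(t)=(h,2sh-h^2)=(h,-h^2)-(0,-2u).
\end{equation}
Consequently, $\langle TT^*g,g\rangle$ is a superposition of forms, each of which pairs the values of $g$ on a parabola with its values on a vertical line. The phase of such a form is
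\begin{equation}\label{eq:phase}
 b(h)u^3-a(u)(u/h-h)^3,
\end{equation}
where $a$ and $b$ are measurable functions of one variable and $a$ is large.

The second step is to eliminate $b$. The term $b(h)u^3$ is linear in $u^3$, so it disappears once Cauchy--Schwarz has been used to take two differences in this variable. What remains involves $a$ at just four points $u_1,\dots,u_4$, and is a Laurent polynomial in $h$. Its four coefficients are obtained from the numbers $\pm a(u_j)$ by applying a Vandermonde matrix. Typically, then, one of them is large, and van der Corput's lemma applies.\footnote{This is where the cubic modulation matters. The quadratic analogue of \eqref{eq:phase} is $b(h)u^2-a(u)(u/h-h)^2$. For constant $a$ and $b(h)=ah^{-2}$ this equals $2au-ah^2$, which produces no decay.}

\subsection{Sources of the method}
The decomposition in \S\ref{sec:kernel}, and the use of $TT^*$ together with van der Corput's lemma, go back to Stein and Wainger \cite{SW01}; Lemma~\ref{lem:vdc} is a minor variant of their Proposition~2.1. The summation over scales in \S\ref{subsec:single} is a standard square function argument of the type found in \cite{SW78, DR}. Related reductions appear in \cite{PY, BGH, HL} and in Zhang's recent short proof of a three-dimensional case of the Pierce--Yung theorem \cite{Zhang}.

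Lemma~\ref{lem:CS} is an instance of the Cauchy--Schwarz arguments behind Gowers' uniformity norms \cite{Gowers}. Removing an unknown frequency by differencing is familiar from the degree-lowering method of Peluse and Prendiville \cite{PP}, and a connection between that method and Pierce--Yung operators is discussed in \cite{Zhang}. Hsu and Lin \cite{HsuLin} control bilinear operators by iterated multiplicative differences of their symbols, in a similar spirit. The new point here, as far as we know, is that the slicing \eqref{eq:slice} puts the planar problem within reach of these devices.

\subsection*{Notational conventions}
The notation $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$; any dependence of $C$ on a parameter is shown by a subscript. Points of the plane are written $\bz=(x,y)$ and frequencies $\bxi=(\xi,\eta)$. All functions are taken to be Borel measurable, and $\chi_E$ is the indicator function of $E$. For a kernel $K$ on $\R\times\R$, we write $\|K\|_{\op}$ for the norm of the associated integral operator on $L^2(\R)$.

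\section{Decomposition of the kernel}\label{sec:kernel}

\subsection{The unmodulated operators}
Define
\begin{equation*}
 \Mpar f(\bz):=\sup_{\rho>0}\frac1{2\rho}\int_{-\rho}^{\rho}|f(\bz-\gamma(t))|\ud t,
 \qquad
 \Hpar f(\bz):=\sup_{\rho>0}\Big|\int_{|t|>\rho}f(\bz-\gamma(t))\frac{\ud t}{t}\Big|.
\end{equation*}
The following result is classical; see \cite{SW78, DR}, and also \cite[Theorem 5.1]{PY} for the maximal truncation.

\begin{theorem}\label{thm:classical}
Let $1<p<\infty$. Then $\|\Mpar f\|_{L^p(\R^2)}\lesssim_p\|f\|_{L^p(\R^2)}$ for all $f\in L^p(\R^2)$, and $\|\Hpar f\|_{L^p(\R^2)}\lesssim_p\|f\|_{L^p(\R^2)}$ for all $f\in\cS(\R^2)$.
\end{theorem}

\subsection{Splitting at the scale of the oscillation}
For $k\in\Z$, $v\in\R$ and $\lambda\ge1$, let
\begin{equation*}
 H_k^vf(\bz):=\int_1^2f(\bz-\gamma(2^kt))e^{ivt^3}\frac{\ud t}{t},
 \qquad
 \cH_\lambda f:=\sup_{k\in\Z}\sup_{v\in V_\lambda}|H_k^vf|,
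\end{equation*}
where $V_\lambda:=\{v\in\R:\lambda\le|v|\le8\lambda\}$. Note that
\begin{equation}\label{eq:trivial}
 \cH_\lambda f(\bz)\le\sup_{k\in\Z}\int_1^2|f(\bz-\gamma(2^kt))|\ud t\le4\Mpar f(\bz).
\end{equation}
If $f\in L^p(\R^2)$, then for almost every $\bz$ the function $t\mapsto f(\bz-\gamma(t))$ is locally integrable. For such $\bz$, each $H_k^vf(\bz)$ is a smooth function of $v$. In particular, the suprema in $v$ may be taken over a countable dense set.

\begin{lemma}\label{lem:split}
Let $f\in\cS(\R^2)$ and $\tilde f(x,y):=f(-x,y)$. Then
\begin{equation*}
 \cC f(x,y)\lesssim\Hpar f(x,y)+\Mpar f(x,y)+\sum_{\ell\ge0}\big(\cH_{8^\ell}f(x,y)+\cH_{8^\ell}\tilde f(-x,y)\big).
\end{equation*}
\end{lemma}

\begin{proof}
For $v=0$, the integral defining $\cC f$ is bounded by $\Hpar f$. Given $v\ne0$, choose $j\in\Z$ with $1\le8^j|v|<8$. For $0<|t|\le2^j$ we have $|e^{ivt^3}-1|/|t|\le8\cdot2^{-j}$, so this range of $t$ contributes at most $2\Hpar f+16\Mpar f$.

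Now let $\ell\ge0$, $k:=j+\ell$ and $w:=8^kv\in V_{8^\ell}$. The range $2^k\le t\le2^{k+1}$ contributes $H_k^wf(x,y)$, and the range $2^k\le-t\le2^{k+1}$ contributes $-H_k^{-w}\tilde f(-x,y)$. Summing in $\ell$ gives the claim.
\end{proof}

\subsection{Our goal}
To sum the series in Lemma~\ref{lem:split}, we need decay in $\lambda$ for one exponent $p$.

\begin{theorem}\label{thm:decay}
For all $\lambda\ge1$ and $f\in L^2(\R^2)$, we have
\begin{equation*}
 \|\cH_\lambda f\|_{L^2(\R^2)}\lesssim\lambda^{-1/150}\|f\|_{L^2(\R^2)}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:decay})]
By \eqref{eq:trivial} and Theorem~\ref{thm:classical}, the sublinear operators $\cH_\lambda$ are bounded on $L^q(\R^2)$ uniformly in $\lambda$, for each $1<q<\infty$. Marcinkiewicz interpolation with Theorem~\ref{thm:decay} shows that for each $1<p<\infty$ there is $\varepsilon(p)>0$ such that
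\begin{equation*}
 \|\cH_\lambda f\|_{L^p(\R^2)}\lesssim_p\lambda^{-\varepsilon(p)}\|f\|_{L^p(\R^2)}.
\end{equation*}
These bounds are summable over $\lambda=8^\ell$, so Lemma~\ref{lem:split} and Theorem~\ref{thm:classical} complete the proof.
\end{proof}

\section{Reduction to a one-dimensional estimate}\label{sec:reduction}

\subsection{Passing to a single scale}\label{subsec:single}
Theorem~\ref{thm:decay} follows from the next two results. The first is proved in \S\ref{subsec:vdc}, and the second is taken up in \S\ref{subsec:slice}.

\begin{lemma}[van der Corput estimate]\label{lem:vdc}
Let $\phi(t)=\sum_{k=-3}^3c_kt^k$ have real coefficients, with $N:=\max_{k\ne0}|c_k|>0$. If $I\subseteq(0,2]$ is an interval and $\psi\colon I\to\R$ is bounded and monotone, then
\begin{equation*}
 \Big|\int_Ie^{i\phi(t)}\psi(t)\ud t\Big|\lesssim N^{-1/7}\sup_I|\psi|.
\end{equation*}
\end{lemma}

\begin{proposition}[Single scale decay]\label{prop:single}
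Let $\lambda\ge1$ and let $v\colon\R^2\to\R$ be measurable, with $|v|\ge\lambda$ everywhere. Then the operator $T$ in \eqref{eq:T} satisfies
\begin{equation*}
 \|Tf\|_{L^2(\R^2)}\lesssim\lambda^{-1/140}\|f\|_{L^2(\R^2)}.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:decay} (assuming Lemma~\ref{lem:vdc} and Proposition~\ref{prop:single})]
We first subtract the mean of the kernel. Let $\mu(v):=\int_1^2e^{ivt^3}\ud t/t$ and
\begin{equation*}
 B_k^vf(\bz):=\int_1^2f(\bz-\gamma(2^kt))\Big(\frac{e^{ivt^3}}{t}-\mu(v)\Big)\ud t,
 \qquad \cB_kf:=\sup_{v\in V_\lambda}|B_k^vf|.
\end{equation*}
By Lemma~\ref{lem:vdc} and \eqref{eq:trivial},
\begin{equation}\label{eq:mean}
 |H_k^vf-B_k^vf|\lesssim\lambda^{-1/7}\Mpar f\qquad\text{for all $k\in\Z$ and $v\in V_\lambda$.}
\end{equation}
It therefore suffices to bound $\sum_k\|\cB_kf\|_{L^2(\R^2)}^2$ by $O(\lambda^{-1/75})\|f\|^2_{L^2(\R^2)}$.

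We have two estimates for each $\cB_k$. Let $D_k(x,y):=(2^kx,4^ky)$, so that $(H_k^vf)\circ D_k=H_0^v(f\circ D_k)$. Linearising the supremum in $v$ and applying Proposition~\ref{prop:single} and \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:B1}
 \|\cB_kf\|_{L^2(\R^2)}^2\lesssim\lambda^{-1/70}\|f\|_{L^2(\R^2)}^2.
\end{equation}
On the other hand, $B_k^v$ has Fourier multiplier $m(v;D_k\bxi)$, where
\begin{equation*}
 m(v;\bxi):=\int_1^2e^{i(vt^3-\xi t-\eta t^2)}\frac{\ud t}{t}-\mu(v)\int_1^2e^{-i(\xi t+\eta t^2)}\ud t.
\end{equation*}
Both $m$ and $\partial_vm$ vanish at $\bxi=0$ and have bounded $\bxi$-gradient, uniformly in $v$. Since $|\mu|+|\mu'|\lesssim1$, Lemma~\ref{lem:vdc} shows that both are also $O(|\bxi|^{-1/7})$. As $V_\lambda$ is the union of two intervals of length $7\lambda\geq 1$, the fundamental theorem of calculus gives
\begin{equation*}
 |\cB_kf|^2\lesssim\int_{V_\lambda}\big(|B_k^vf|^2+|\partial_vB_k^vf|^2\big)\ud v.
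\end{equation*}
Hence, by Plancherel's theorem,
\begin{equation}\label{eq:B2}
 \|\cB_kf\|_{L^2(\R^2)}^2\lesssim\lambda\int_{\R^2}\min\big\{|D_k\bxi|^2,|D_k\bxi|^{-2/7}\big\}|\hat f(\bxi)|^2\ud\bxi.
\end{equation}

For each $k$, define $f_k$ by restricting $\hat f$ to the set $\{\lambda^{-1}\le|D_k\bxi|\le\lambda^7\}$. Apply \eqref{eq:B1} to $f_k$ and \eqref{eq:B2} to $f-f_k$, and sum in $k$. Because $|D_{k+1}\bxi|\ge2|D_k\bxi|$, each $\bxi\ne0$ belongs to $O(\log2\lambda)$ of these sets, and the minima in \eqref{eq:B2} for the remaining $k$ sum to $O(\lambda^{-2})$. Thus
\begin{equation*}
 \sum_{k\in\Z}\|\cB_kf\|_{L^2(\R^2)}^2\lesssim\big(\lambda^{-1/70}\log2\lambda+\lambda^{-1}\big)\|f\|_{L^2(\R^2)}^2\lesssim\lambda^{-1/75}\|f\|_{L^2(\R^2)}^2. \qedhere
\end{equation*}
\end{proof}

\subsection{Slicing}\label{subsec:slice}
We now reduce Proposition~\ref{prop:single} to an estimate on the line. It is convenient to replace the variable $u$ in \eqref{eq:phase} with $r=u^3$. Define
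\begin{equation*}
 \Omega:=\{(h,r):0<h\le1,\ h+h^2\le r^{1/3}\le2h\},\qquad\tau(h,r):=\frac{r^{1/3}}{h}-h.
\end{equation*}
Then $\Omega\subseteq(0,1]\times(0,8]$, and $\tau\ge1$ on $\Omega$.

\begin{proposition}[One-dimensional estimate]\label{prop:1d}
Let $\lambda\ge1$ and let $a,b\colon\R\to\R$ be measurable, with $|a|\ge\lambda$ everywhere. Define
\begin{equation}\label{eq:K}
 K(h,r):=\frac{e^{i(b(h)r-a(r)\tau(h,r)^3)}}{\tau(h,r)}\qquad\text{for $(h,r)\in\Omega$,}
\end{equation}
and $K:=0$ off $\Omega$. Then $\|K\|_{\op}\lesssim\lambda^{-1/28}$.
\end{proposition}

The proof is given in \S\ref{subsec:1d}.

\begin{proof}[Proof of Proposition~\ref{prop:single} (assuming Proposition~\ref{prop:1d})]
By Minkowski's inequality, $T$ is bounded on $L^2(\R^2)$. Its adjoint is
\begin{equation*}
 T^*g(\bz)=\int_1^2g(\bz+\gamma(t))e^{-iv(\bz+\gamma(t))t^3}\frac{\ud t}{t}.
\end{equation*}
Let $\|g\|_{L^2(\R^2)}=1$. Expanding the square, we have
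\begin{equation*}
 \|T^*g\|_{L^2(\R^2)}^2=\int_1^2\int_1^2J(s,t)\frac{\ud s\ud t}{st},
\end{equation*}
where
\begin{equation*}
 J(s,t):=\int_{\R^2}\overline{g(\bz+\gamma(s))}\,g(\bz+\gamma(t))\,e^{i(v(\bz+\gamma(s))s^3-v(\bz+\gamma(t))t^3)}\ud\bz.
\end{equation*}
The integrand here has $L^1$ norm at most $1$, which justifies all uses of Fubini's theorem below. Since $|J|\le1$ and $J(t,s)=\overline{J(s,t)}$, for any $0<\delta\le1$ we have
\begin{equation}\label{eq:diag}
 \|T^*g\|_{L^2(\R^2)}^2\le2\delta+2|\Lambda|,\qquad
 \Lambda:=\iint_{\substack{1\le s,t\le2\\ s-t\ge\delta}}J(s,t)\frac{\ud s\ud t}{st}.
\end{equation}

Introduce the variables $h:=s-t$ and $r:=(sh)^3$. These map $\{1\le t<s\le2\}$ bijectively onto $\Omega$, with
\begin{equation*}
 s^3=\frac{r}{h^3},\qquad t=\tau(h,r),\qquad\frac{\ud s\ud t}{s}=\frac{\ud h\ud r}{3r}.
\end{equation*}
Moreover, $r\ge\delta^3$ whenever $h\ge\delta$. By \eqref{eq:slice}, a translation of $\bz$ in the integral $J(s,t)$ replaces the points $\bz+\gamma(s)$ and $\bz+\gamma(t)$ with
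\begin{equation*}
 \bz_h:=\bz+(h,-h^2)\qquad\text{and}\qquad\bz^r:=\bz+(0,-2r^{1/3}),
\end{equation*}
respectively. The first of these does not depend on $r$, and the second does not depend on $h$. Therefore
\begin{equation*}
 \Lambda=\int_{\R^2}\Big(\iint K_{\bz}(h,r)F_{\bz}(h)G_{\bz}(r)\ud h\ud r\Big)\ud\bz,
\end{equation*}
where
\begin{equation*}
 F_{\bz}(h):=\overline{g(\bz_h)}\,\chi_{[\delta,1]}(h),\qquad
 G_{\bz}(r):=\frac{g(\bz^r)}{3r}\,\chi_{[\delta^3,8]}(r),
\end{equation*}
and $K_{\bz}$ is the kernel \eqref{eq:K} with $a(r):=v(\bz^r)$ and $b(h):=h^{-3}v(\bz_h)$ for $h>0$. By translation invariance of Lebesgue measure,
\begin{equation*}
 \int_{\R^2}\|F_{\bz}\|_{L^2(\R)}^2\ud\bz\le1
 \qquad\text{and}\qquad
 \int_{\R^2}\|G_{\bz}\|_{L^2(\R)}^2\ud\bz=\int_{\delta^3}^8\frac{\ud r}{9r^2}\le\delta^{-3}.
\end{equation*}
Applying Proposition~\ref{prop:1d} for each $\bz$, followed by Cauchy--Schwarz in $\bz$, we deduce that $|\Lambda|\lesssim\lambda^{-1/28}\delta^{-3/2}$. With $\delta:=\lambda^{-1/70}$, the bound \eqref{eq:diag} becomes $\|T^*g\|_{L^2(\R^2)}^2\lesssim\lambda^{-1/70}$, as required.
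\end{proof}

\section{Oscillatory integral estimates}

Only Lemma~\ref{lem:vdc} and Proposition~\ref{prop:1d} are left to prove.

\subsection{The van der Corput estimate}\label{subsec:vdc}

\begin{proof}[Proof of Lemma~\ref{lem:vdc}]
By the second mean value theorem for integrals, it suffices to treat $\psi\equiv1$, uniformly over all intervals $I \subseteq (0,2]$. Let $\sigma:=N^{1/7}$ and $E:=\{t\in I:|\phi'(t)|\le\sigma\}$.

The polynomial $Q(t):=t^4\phi'(t)$ has degree at most $6$, has a coefficient of modulus at least $N$, and satisfies $|Q|\le16\sigma$ on $E$. If $|E|>0$, then we may successively choose seven points of $E$ at mutual distance at least $|E|/14$. Lagrange interpolation at these points gives $N\lesssim\sigma|E|^{-6}$. Hence $|E|\lesssim N^{-1/7}$.

Since $t^4(\phi'\pm\sigma)$ and $t^5\phi''$ are polynomials of degree at most $6$, the set $I\setminus E$ is a union of $O(1)$ intervals, on each of which $\phi'$ is monotone and $|\phi'|>\sigma$. Integrating by parts once, each of these contributes $O(\sigma^{-1})=O(N^{-1/7})$.
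\end{proof}

\subsection{A consequence of Cauchy--Schwarz}
For $F\colon\R\to\mathbb{C}$ and $\alpha,\beta\in\R$, write
\begin{equation*}
 \Delta_{\alpha,\beta}F(r):=F(r)\,\overline{F(r+\alpha)}\,\overline{F(r+\beta)}\,F(r+\alpha+\beta).
\end{equation*}
For a function of $(h,r)$, we let $\Delta_{\alpha,\beta}$ act in the $r$ variable.

\begin{lemma}\label{lem:CS}
If $K$ is bounded and vanishes outside $[0,1]\times[0,8]$, then
\begin{equation*}
 \|K\|_{\op}^8\le16\int_{\R^3}\Big|\int_0^1\Delta_{\alpha,\beta}K(h,r)\ud h\Big|^2\ud r\ud\alpha\ud\beta.
\end{equation*}
\end{lemma}

\begin{proof}
For any bounded $F$ vanishing outside $[0,8]$, Cauchy--Schwarz in $\alpha$ gives
\begin{equation}\label{eq:U2}
 \Big|\int F\Big|^4=\Big|\int_{-8}^8\int F(r)\overline{F(r+\alpha)}\ud r\ud\alpha\Big|^2
 \le16\int_{\R^3}\Delta_{\alpha,\beta}F(r)\ud r\ud\alpha\ud\beta.
\end{equation}
Let $F_{h,h'}(r):=K(h,r)\overline{K(h',r)}$, so that $\int F_{h,h'}$ is the kernel of $KK^*$. Bounding the operator norm of $KK^*$ by its Hilbert--Schmidt norm, and then using Cauchy--Schwarz on the unit square,
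\begin{equation*}
 \|K\|_{\op}^8\le\Big(\int_0^1\int_0^1\Big|\int F_{h,h'}\Big|^2\ud h\ud h'\Big)^2\le\int_0^1\int_0^1\Big|\int F_{h,h'}\Big|^4\ud h\ud h'.
\end{equation*}
Now apply \eqref{eq:U2} to $F_{h,h'}$ and integrate first in $h$ and $h'$, noting that
\begin{equation*}
 \Delta_{\alpha,\beta}F_{h,h'}(r)=\Delta_{\alpha,\beta}K(h,r)\,\overline{\Delta_{\alpha,\beta}K(h',r)}. \qedhere
\end{equation*}
\end{proof}

\subsection{The one-dimensional estimate}\label{subsec:1d}

\begin{proof}[Proof of Proposition~\ref{prop:1d}]
Fix $r,\alpha,\beta$ with $\alpha\beta(\alpha+\beta)\ne0$, and let
\begin{equation*}
 (r_1,r_2,r_3,r_4):=(r,r+\alpha,r+\beta,r+\alpha+\beta),\qquad
 (\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4):=(1,-1,-1,1).
\end{equation*}
We may assume that every $r_j$ lies in $(0,8]$, as otherwise $\Delta_{\alpha,\beta}K(\,\cdot\,,r)\equiv0$. Write $u_j:=r_j^{1/3}\in(0,2]$.

The set of $h$ such that $(h,r_j)\in\Omega$ for all $j$ is a (possibly empty) interval $I\subseteq(0,1]$. Since $\sum_j\epsilon_jr_j=0$, the terms involving $b(h)$ cancel, and
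\begin{equation*}
 \int_0^1\Delta_{\alpha,\beta}K(h,r)\ud h=\int_Ie^{i\phi(h)}\psi(h)\ud h.
\end{equation*}
Here the amplitude $\psi(h):=\prod_j(u_j/h-h)^{-1}$ is increasing on $I$ with values in $(0,1]$, and the phase is
\begin{equation*}
 \phi(h):=-\sum_{j=1}^4\epsilon_ja(r_j)\Big(\frac{u_j}{h}-h\Big)^3=S_0h^3-3S_1h+3S_2h^{-1}-S_3h^{-3},
\end{equation*}
where $S_k:=\sum_j\epsilon_ja(r_j)u_j^k$.

To see that one of the $S_k$ is large, consider the polynomial
\begin{equation*}
 q(u):=(u-u_2)(u-u_3)(u-u_4)=\sum_{k=0}^3q_ku^k,
\end{equation*}
whose coefficients are $O(1)$. It satisfies
\begin{equation*}
 \sum_{k=0}^3q_kS_k=\sum_{j=1}^4\epsilon_ja(r_j)q(u_j)=a(r_1)q(u_1).
\end{equation*}
As $|a(r_1)|\ge\lambda$ and $|u_1-u_j|\ge|r_1-r_j|/12$, it follows that
\begin{equation*}
 \max_{0\le k\le3}|S_k|\gtrsim\lambda|\alpha\beta(\alpha+\beta)|.
\end{equation*}
Lemma~\ref{lem:vdc} therefore gives
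\begin{equation*}
 \Big|\int_0^1\Delta_{\alpha,\beta}K(h,r)\ud h\Big|\lesssim\big(\lambda|\alpha\beta(\alpha+\beta)|\big)^{-1/7}.
\end{equation*}
The left-hand side vanishes unless $|r|,|\alpha|,|\beta|\le8$. Hence, by Lemma~\ref{lem:CS},
\begin{equation*}
 \|K\|_{\op}^8\lesssim\lambda^{-2/7}\int_{-8}^8\int_{-8}^8|\alpha\beta(\alpha+\beta)|^{-2/7}\ud\alpha\ud\beta.
\end{equation*}
The last integral is finite by H\"older's inequality, because each of $|\alpha|^{-6/7}$, $|\beta|^{-6/7}$ and $|\alpha+\beta|^{-6/7}$ is integrable on $[-8,8]^2$. Thus $\|K\|_{\op}\lesssim\lambda^{-1/28}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
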